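\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{bm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\bm{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Independence of Random Boolean Tensors: A Short Proof]{A Short Proof of the Linear Independence of Random Boolean Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\geq1$ and put $D(n,d)=\sum_{j=0}^d\binom{n-1}{j}$. Luh recently proved that the $d$-th tensor powers of $D(n,d)$ independent uniform points of $\{\pm1\}^n$ are linearly independent except with probability $(\log n)^{O_d(1)}/\sqrt n$. We give a short, self-contained proof. It is a single first-moment computation modulo a prime, supported by an elementary recursion that counts biased polynomials. Neither polynomial anti-concentration nor the weight distribution of Reed--Muller codes is needed. The proof gives failure probability $O_d(\log n/\sqrt n)$, and a few more lines improve this to $O_d(1/\sqrt n)$.
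\end{abstract}

\maketitle

\section{Introduction}

How many random Boolean tensor powers can one draw and still expect them to be linearly independent? Luh \cite{Luh} showed that, for each fixed order, one can continue all the way to the dimension of the space they live in. The purpose of this note is to prove his theorem from first principles.

Throughout, $\x^{(1)},\x^{(2)},\ldots$ are independent and uniform on $\{\pm1\}^n$, and
\[
p_{n,d}(m)=\P\left[(\x^{(1)})^{\otimes d},\ldots,(\x^{(m)})^{\otimes d}\text{ are linearly dependent over }\R\right].
\]
The tensors $x^{\otimes d}$ with $x\in\{\pm1\}^n$ span a space of dimension
\[
D(n,d)=\sum_{j=0}^d\binom{n-1}{j}
\]
(see Section \ref{sec:dimension}), so $p_{n,d}(m)=1$ for $m>D(n,d)$. Baldi and Vershynin \cite[Section 10.2.2]{BV} asked whether independence is still likely at $m=D(n,d)$. Luh \cite[Theorem 1.1]{Luh} answered this with the bound $C_d(\log n)^{a_d+1}/\sqrt n$, where $a_d=Bd\log d$ and $B$ is an absolute constant. We prove his theorem with $B=0$.

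\begin{theorem}[Independence at the dimension threshold]\label{thm:main}
For each $d\geq1$ there is $C_d>0$ such that, for all $n$ and all $1\leq m\leq D(n,d)$,
\[
p_{n,d}(m)\leq C_d\frac{\log n}{\sqrt n}.
\]
\end{theorem}

Theorem \ref{thm:nolog} below removes the remaining logarithm. For $d=1$ the statement concerns the singularity of a random sign matrix, a problem that goes back to Koml\'os \cite{Komlos} and for which exponentially small bounds are known \cite{Tikhomirov}. For general fixed $d$, Abbe, Shpilka and Wigderson \cite{ASW} had proved independence for sample sizes within $O_d(n^{d-1}\log n)$ of the threshold.

The proof in \cite{Luh} has three stages. A first moment over $\F_2$, based on the Reed--Muller weight estimates of \cite{ASW}, handles all but $O(\log n)$ of the samples. Next, every non-zero real polynomial vanishing on those samples is shown to have a large matching of top-degree monomials. The last samples are then exposed one by one, using the anti-concentration theorem of Meka, Nguyen and Vu \cite{MNV}. The optimal form of that theorem is now known; see Grebennikov's exposition \cite{Grebennikov} of an argument that he credits to GPT-6 Pro. As anticipated in \cite{Luh}, inserting it in the third stage gives the rate in Theorem \ref{thm:main}, with the first two stages unchanged.

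Our proof treats all the samples at once, and the only result it quotes is Bertrand's postulate. The next two subsections describe its two ingredients and their origins.

\subsection{A first moment modulo a growing prime}
Let $K=D(n,d)$ and let $q$ be an odd prime. If $K$ tensor powers are dependent, then at least $q-1$ non-zero polynomials from a fixed $K$-dimensional space over $\F_q$ vanish at all $K$ sample points. It is therefore enough to show that the expected number of such polynomials is bounded when $q$ has order $\sqrt n/\log n$. The equidistributed polynomials contribute about $q^K\cdot q^{-K}=1$. Every other non-zero polynomial contributes at most $(1-2^{-d})^K$, so we only need to know that there are few of them.

This scheme is due to Ferber \cite{Ferber}, who applied it to symmetric sign matrices, building on \cite{FJLS,Huang}. Splitting a first moment according to the bias of a polynomial, and playing the number of biased polynomials against $(1-2^{-d})^K$, is also how Luh's first stage works over $\F_2$. With a large modulus, the factor $q-1$ does the work of his other two stages.

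\subsection{Counting biased polynomials}
Let $\mathcal P_{n,d}$ be the space of multilinear polynomials over $\F_q$ in $n$ variables of degree at most $d$. With $\omega=e^{2\pi\mathrm i/q}$ and $\x$ uniform on $\{\pm1\}^n$, the \emph{bias} of $f\in\mathcal P_{n,d}$ is
\[
\beta(f)=\bigl|\E\,\omega^{f(\x)}\bigr|,
\]
and we write
\[
N_d(n,b)=\bigl|\{f\in\mathcal P_{n,d}:\beta(f)\geq2^{-b}\}\bigr|.
\]

\begin{proposition}\label{prop:count}
For every odd prime $q$ and all positive integers $d,n,b$,
\[
N_d(n,b)\leq\exp\bigl(4^d\,b\,q\,n^{d-1/2}\bigr).
\]
\end{proposition}

The reason is that a biased polynomial can be recovered, with little extra information, from a biased polynomial of lower degree and a biased polynomial in one variable fewer.

Counting polynomials by describing them through their derivatives is an idea of Kaufman, Lovett and Porat \cite{KLP}, refined in \cite{ASW}. Those papers, like the tail bounds on bias in \cite{BHL,BOY}, concern inputs that range over a whole vector space. The Cauchy--Schwarz step we use is Weyl--van der Corput differencing, which appears as decoupling in the work of Costello, Tao and Vu \cite{CTV} and is used for polynomials on restricted alphabets by Gowers and Karam \cite{GK}. What is new here, to our knowledge, is the recursion in Lemma \ref{lem:recursion}. It works on the cube and allows $q$ to grow with $n$.

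\subsection{Consequences and further work}
The applications in \cite{Luh} to simplicial faces of the set of correlation matrices and to sign-component factorization fail with probability at most $p_{n,2}(D(n,2))$. By Theorem \ref{thm:nolog}, this is $O(n^{-1/2})$. Luh conjectures that $p_{n,d}(D(n,d))=2^{-n+o(n)}$. Our argument does not approach this rate, because Proposition \ref{prop:count} is too weak to offset $(1-2^{-d})^K$ once $q$ is much larger than $\sqrt n$.

\subsection{Organization}
Sections \ref{sec:dimension} and \ref{sec:boolean} recall standard facts about tensor coordinates and polynomials on the cube. Section \ref{sec:reduction} passes from tensors to polynomials modulo $q$. Proposition \ref{prop:count} is proved in Section \ref{sec:count}, and the theorems in Section \ref{sec:firstmoment}.

\section{Relevant Dimensions}\label{sec:dimension}

Write $\chi_S(x)=\prod_{j\in S}x_j$ and
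\[
\mathcal S=\{S\subset[n]:|S|\leq d,\ |S|\equiv d\pmod2\}.
\]
Cancelling squares shows that, on $\{\pm1\}^n$, each coordinate of $x^{\otimes d}$ equals $\chi_S(x)$ for some $S\in\mathcal S$. Each $S\in\mathcal S$ arises in this way, from the monomial $\chi_S(x)x_1^{d-|S|}$. Distinct characters are linearly independent, so the tensor powers span a space of dimension $|\mathcal S|$, which equals $D(n,d)$ by Pascal's rule. From now on $K=D(n,d)$. Since $\binom nd\leq K\leq n^d$, we have $K=\Theta_d(n^d)$.

\section{Boolean Analysis over $\F_q$}\label{sec:boolean}

Let $q$ be an odd prime. We will use the crude bound $\dim\mathcal P_{n,d}\leq(n+1)^d$, valid for all $d\geq0$. For $f\in\mathcal P_{n,d}$ and $\x$ uniform on $\{\pm1\}^n$, set
\[
\rho(f)=\P\bigl(f(\x)=0\text{ in }\F_q\bigr).
\]

\begin{lemma}\label{lem:rho}
Let $f\in\mathcal P_{n,d}$.
\begin{enumerate}
\item[(a)] If $f\neq0$, then $\rho(f)\leq1-2^{-d}$.
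\item[(b)] $\rho(f)\leq1/q+\max_{t\in\F_q\setminus\{0\}}\beta(tf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\chi_S$ be a non-zero term of $f$ of largest degree. However the variables outside $S$ are fixed, the sum of $\chi_S(x)f(x)$ over the $2^{|S|}$ settings of the variables in $S$ is $2^{|S|}c\neq0$. Thus $f$ is non-zero at one of these at most $2^d$ settings, which gives (a). Part (b) follows from the identity $\rho(f)=\frac1q\sum_{t\in\F_q}\E\,\omega^{tf(\x)}$.
\end{proof}

\section{Reduction to a Kernel Count}\label{sec:reduction}

Let $\mathcal V\subset\mathcal P_{n,d}$ be the $\F_q$-span of $\{\chi_S:S\in\mathcal S\}$, so that $|\mathcal V|=q^K$.

\begin{lemma}\label{lem:reduction}
For every odd prime $q$ and every $m\leq K$,
\begin{equation}\label{eq:firstmoment}
p_{n,d}(m)\leq\frac1{q-1}\sum_{0\neq f\in\mathcal V}\rho(f)^K.
\end{equation}
\end{lemma}

\begin{proof}
A dependence among the first $m$ tensor powers is a dependence among the rows of the $K\times K$ integer matrix $M=(\chi_S(\x^{(i)}))_{i\leq K,\,S\in\mathcal S}$. In that case $\det M=0$, so the kernel of $M$ modulo $q$ has at least $q-1$ non-zero elements. These are the coefficient vectors of the non-zero $f\in\mathcal V$ that vanish at $\x^{(1)},\ldots,\x^{(K)}$. The sum in \eqref{eq:firstmoment} is the expected number of such $f$, and Markov's inequality applies.
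\end{proof}

\section{Few Polynomials Are Biased}\label{sec:count}

\begin{lemma}\label{lem:recursion}
Let $d\geq2$, $b\geq1$, $k=2b+1$ and $n>k$. Then
\[
N_d(n,b)\leq q^{3kn^{d-2}}\,N_{d-1}(n-k,k)\,N_d(n-1,b).
\]
\end{lemma}

\begin{proof}
Let $f\in\mathcal P_{n,d}$ have $\beta(f)\geq2^{-b}$. For $u\in\{\pm1\}^k$, let $f_u(y)=f(u,y)$, a polynomial in the last $n-k$ variables. With $\bm u,\bm v,\bm y$ independent uniform sign vectors, the Cauchy--Schwarz inequality gives
\[
2\cdot2^{-k}\leq\beta(f)^2\leq\E_{\bm y}\bigl|\E_{\bm u}\,\omega^{f_{\bm u}(\bm y)}\bigr|^2
=\E_{\bm u,\bm v}\E_{\bm y}\,\omega^{f_{\bm u}(\bm y)-f_{\bm v}(\bm y)}
\leq2^{-k}+\max_{u\neq v}\beta(f_u-f_v).
\]
Hence there are $u\neq v$ such that
\[
g=f_u-f_v\quad\text{satisfies}\quad\beta(g)\geq2^{-k}.
\]
The terms of degree $d$ in $y$ cancel, so $g\in\mathcal P_{n-k,d-1}$. Let $i$ be the first index with $u_i\neq v_i$. By averaging over $x_i$, there is a sign $\sigma$ such that
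\[
h=f|_{x_i=\sigma}\quad\text{satisfies}\quad\beta(h)\geq2^{-b}.
\]

Record $u,v,\sigma,g,h$, together with the coefficients in $f$ of all monomials divisible by $x_ix_j$ for some $j\in[k]\setminus\{i\}$. There are at most $(k-1)n^{d-2}$ such monomials. The number of possible records is therefore at most
\[
2^{2k+1}\,q^{(k-1)n^{d-2}}\,N_{d-1}(n-k,k)\,N_d(n-1,b),
\]
which is within the stated bound.

It remains to see that the record determines $f$. Let $\phi$ be the difference of two polynomials with the same record. Since $\phi|_{x_i=\sigma}=0$, we have $\phi=(x_i-\sigma)A$, where $A$ is the coefficient of $x_i$ in $\phi$. Since the recorded coefficients agree, $A$ involves none of $x_1,\ldots,x_k$. Since the two polynomials have the same $g$,
\[
0=\phi_u-\phi_v=(u_i-v_i)A=\pm2A.
\]
As $q$ is odd, $A=0$ and so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
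We use induction on $d$ and, for each $d$, induction on $n$.

\smallskip
\noindent\emph{Degree one.}
Let $f=c_0+\sum_jc_jx_j$, and let $a_j$ be the integer with $a_j\equiv2c_j\pmod q$ and $|a_j|<q/2$. Then
\[
\beta(f)=\prod_{j=1}^n\cos(\pi a_j/q)\leq\exp\Bigl(-\sum_{j=1}^na_j^2/q^2\Bigr),
\]
so $\beta(f)\geq2^{-b}$ forces $\|a\|_1\leq\sum_ja_j^2\leq bq^2$. The pair $(c_0,a)$ determines $f$. Taking $\lambda=\sqrt n/q$, we get
\[
N_1(n,b)\leq q\sum_{a\in\Z^n}e^{\lambda(bq^2-\|a\|_1)}\leq q\,e^{\lambda bq^2}(1+2/\lambda)^n\leq q\,e^{(b+2)q\sqrt n}\leq e^{4bq\sqrt n}.
\]

\smallskip
\noindent\emph{Higher degree.}
Let $d\geq2$ and $k=2b+1\leq3b$. If $n\leq k$, it suffices to count all polynomials, since $\log|\mathcal P_{n,d}|\leq(2n)^dq\leq4^dbqn^{d-1}$. If $n>k$, then Lemma \ref{lem:recursion}, the inequality $9\log q\leq4q$ and the induction hypotheses give
\begin{align*}
\log N_d(n,b)&\leq bq\bigl(4n^{d-2}+3\cdot4^{d-1}n^{d-3/2}+4^d(n-1)^{d-1/2}\bigr)\\
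&\leq4^dbq\bigl(n^{d-3/2}+(n-1)n^{d-3/2}\bigr)=4^dbqn^{d-1/2}.\qedhere
\end{align*}
\end{proof}

\section{The First Moment}\label{sec:firstmoment}

If $\rho(f)\geq1/q+2^{-b}$, then by Lemma \ref{lem:rho}(b) we have $\beta(tf)\geq2^{-b}$ for some $t\neq0$. Proposition \ref{prop:count} therefore gives, for every integer $b\geq1$,
\begin{equation}\label{eq:exceptional}
\bigl|\{f\in\mathcal V:\rho(f)\geq1/q+2^{-b}\}\bigr|\leq q\exp\bigl(4^dbqn^{d-1/2}\bigr).
\end{equation}

\subsection{Choosing the prime and completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=1$ is trivial, and by enlarging $C_d$ we may assume that $n$ is large. Set
\[
L=\lceil\log_2(nK)\rceil,\qquad Q=\frac{K}{2\cdot8^d\,L\,n^{d-1/2}}=\Theta_d\Bigl(\frac{\sqrt n}{\log n}\Bigr).
\]
By Bertrand's postulate there is an odd prime $q\in[Q/2,Q]$. Since $q\leq n$, we have $2^{-L}\leq1/(qK)$. We split the sum in \eqref{eq:firstmoment} into two parts.

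\smallskip
\noindent\emph{Case I: $\rho(f)<1/q+2^{-L}$.}
There are at most $q^K$ such $f$, and they contribute at most
\[
q^K\Bigl(\frac1q+\frac1{qK}\Bigr)^K\leq e.
\]

\smallskip
\noindent\emph{Case II: $\rho(f)\geq1/q+2^{-L}$.}
By \eqref{eq:exceptional} and $q\leq Q$, there are at most $q\exp(2^{-d-1}K)$ such $f$. By Lemma \ref{lem:rho}(a), they contribute at most
\[
q\exp(2^{-d-1}K)\,(1-2^{-d})^K\leq q\exp(-2^{-d-1}K)\leq1.
\]

Lemma \ref{lem:reduction} now gives $p_{n,d}(m)\leq4/(q-1)=O_d(\log n/\sqrt n)$.
\end{proof}

\subsection{Removing the logarithm}

The proof above uses \eqref{eq:exceptional} for just one value of $b$. Using it for all $b\leq L$ allows a larger prime.

\begin{theorem}\label{thm:nolog}
For each $d\geq1$ there is $C'_d>0$ such that $p_{n,d}(m)\leq C'_d/\sqrt n$ for all $n$ and all $1\leq m\leq D(n,d)$.
\end{theorem}

\begin{proof}
Let $n$ be large, keep $L$ as before, and choose an odd prime $q\in[Q/2,Q]$, where now
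\[
\eta=\frac{2^{-d}}{20d},\qquad Q=\frac{\eta K}{2\cdot4^d\,n^{d-1/2}}=\Theta_d(\sqrt n).
\]
Case I still contributes at most $e$. For a non-zero $f$ in Case II, let $b\leq L$ be the least positive integer with $\rho(f)\geq1/q+2^{-b}$. Since $2^b\leq2n^{d+1}\leq q^{5d}$,
\[
\rho(f)\leq1/q+2^{1-b}\leq3\cdot2^{-b/(5d)}.
\]
If $b\geq20d$, this is at most $2^{-b/(10d)}\leq e^{-\eta b}$. If $b<20d$, then $\rho(f)\leq1-2^{-d}\leq e^{-\eta b}$ as well. By \eqref{eq:exceptional}, each value of $b$ occurs for at most $qe^{\eta bK/2}$ polynomials. Case II thus contributes at most $q\sum_{b\geq1}e^{-\eta bK/2}\leq1$, and again $p_{n,d}(m)\leq4/(q-1)$.
\end{proof}

\end{document}
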